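\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Intervals in the higher Stasheff--Tamari orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy type of every open interval in the higher Stasheff--Tamari orders.
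An interval is homotopy equivalent to a sphere if it comes from a polytopal subdivision of the cyclic polytope, and it is contractible otherwise.
This proves a conjecture of Edelman, Rambau and Reiner.
On the way we show that the region between two comparable triangulations has a least and a greatest triangulation, which proves a conjecture of Ara and Maltsiniotis on Street's orientals.
\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice orders the triangulations of a convex polygon by flipping diagonals.
Its Hasse diagram is the graph of the associahedron, and the remaining faces of that polytope can be read off from the topology of the order: an open interval is non-contractible exactly when it comes from a face \cite{BW}.

Replacing the polygon by the $d$-dimensional cyclic polytope on $n$ vertices gives the \emph{higher Stasheff--Tamari order} $\St(n,d)$ of Kapranov and Voevodsky \cite{KV} and Edelman and Reiner \cite{ER}.
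Two definitions of this order were proposed, and Williams \cite{Williams} proved that they agree.
The role of the faces is now played by the polytopal subdivisions of the cyclic polytope.
The triangulations refining a given subdivision form an interval, which is called \emph{facial}.
Edelman, Rambau and Reiner \cite{ERR} showed that the proper part of $\St(n,d)$ is a homotopy sphere, so that open facial intervals are homotopy spheres too.
They conjectured that all other open intervals are contractible; see also the surveys \cite{Reiner,RR}.
They proved this for $d\le 3$, where $\St(n,d)$ is a lattice.
The lattice property fails already for $\St(9,4)$, and we know of no earlier proof for any $d\ge 4$.
In this paper we prove the conjecture for all $n$ and $d$ (\cref{main}).

The triangulations of cyclic polytopes also appear as cells of Street's \emph{orientals}, the free strict $\omega$-categories on simplices.
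Ara and Maltsiniotis \cite{AM} conjectured that every non-empty hom between two parallel $i$-cells of an oriental has a \emph{quasi-initial} and a \emph{quasi-final} object, and they proved the case $i=1$.
This turns out to be the statement needed for the first conjecture, and we prove it for all $i$ (\cref{orientals}).

Some of our terminology comes from Maehara's work on the Gray tensor product \cite{Maehara}, which one step of our argument resembles.
He sorts the chains in a poset of shuffles by their \emph{silhouette}, the region between the first and last members.
A cell that can be cut is treated through its pieces, and the remaining chains are cancelled in pairs by inserting a best approximation to one of their members.
For two factors, his shuffles are the monotone paths through a single grid of squares.
Here the silhouette of a pair $T<U$ is a region of dimension $d+1$ with no preferred grid, so we use all of its subdivisions at once.
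For a fixed subdivision, the cuts are contracted by a best approximation.
For a fixed chain of cuts, a subdivision is the same as a subdivision of each piece.
Together these observations compare a non-facial open interval $(T,U)$ with the poset of subdivisions of its silhouette.
That poset is in turn governed by the intervals of $\St(n,d+1)$, and so we can argue by \emph{descending} induction on $d$.

Several other ingredients have precedents.
The passage from intervals to subdivisions in the same dimension is the one used in \cite{ERR} for the generalised Baues problem with $d\le3$, a problem that Rambau and Santos \cite{RS} solved for all $d$ by another method.
The comparison across dimensions is related to the cellular strings of \cite{BKS} and the essential chains of \cite{Bjorner:essential}.
Induction on the last vertex goes back to Rambau \cite{Rambau}.
The deepest result that we use is the theorem of Williams, which we apply, among other places, to an auxiliary polytope with two extra vertices.

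\cref{background} collects the known facts on which we rely.
Silhouettes and cuts are illustrated and then defined in \cref{visual}.
In \cref{section extremes} we show that every silhouette has a least and a greatest triangulation, and in \cref{section main} we carry out the descending induction.
The consequences for M\"obius functions and orientals are drawn in \cref{consequences}.
Two elementary lemmas on the moment curve are proved in \cref{appendix}.

\section{Background}\label{background}

General references for this section are \cite{DRS,RR} for triangulations and \cite{Bjorner} for posets.

\subsection{Chains on the moment curve}
Let $V$ be a finite set of real numbers.
For $A\subset V$ and $k\ge0$, put
\[
C(A,k)=\operatorname{conv}\bigl\{(v,v^2,\dots,v^k):v\in A\bigr\}\subset\RR^k.
\]
Any $k+1$ points of this curve are affinely independent.
We regard the last coordinate as vertical.

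A \emph{$k$-simplex} is a subset of $V$ with $k+1$ elements, where $k\ge-1$.
A \emph{$k$-chain} is an integer combination of $k$-simplices, and it is \emph{positive} if none of its coefficients is negative.
We use the boundary operator
\[
\partial\{v_0<\dots<v_k\}=\sum_{j=0}^k(-1)^{k-j+1}\{v_0,\dots,\widehat{v_j},\dots,v_k\}.
\]
If $\bot<\min V$ and $\top>\max V$, then adjoining these vertices to the simplices of a $j$-chain $a$ gives chains $\bot*a$ and $a*\top$, with
\begin{equation}\label{cone}
\partial(\bot*a)=(-1)^ja+\bot*\partial a,
\qquad
\partial(a*\top)=-a-(\partial a)*\top.
\end{equation}

Suppose $|A|\ge j+1$.
Call a $j$-simplex $H\subset A$ \emph{even} (resp.\ \emph{odd}) in $A$ if every $v\in A\setminus H$ is smaller than an even (resp.\ odd) number of elements of $H$.
Let $b_j(A)$ be the sum of the even $j$-simplices and $t_j(A)$ the sum of the odd ones.
For $|A|\ge k+1$ we write
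\[
\partial_kA=t_{k-1}(A)-b_{k-1}(A).
\]
If $k\ge1$, Gale's evenness criterion says that $b_{k-1}(A)$ consists of the lower facets of $C(A,k)$ and $t_{k-1}(A)$ of the upper ones.
When $A$ is a $k$-simplex, $\partial_kA=\partial A$.

\begin{definition}
For $A,B\subset V$ and $j\ge0$, we write $A\prec_jB$ if there are $z_1<\dots<z_{j+2}$ such that $z_{j+2},z_j,\ldots\in B$ and $z_{j+1},z_{j-1},\ldots\in A$.
\end{definition}

The following criterion is standard; a proof is included in \cref{appendix}.

\begin{lemma}\label{alternation}
We have $A\prec_jB$ if and only if some point of $C(B,j+1)$ lies vertically and strictly above some point of $C(A,j+1)$.
\end{lemma}

\subsection{The higher Stasheff--Tamari orders}
For $0\le k<|V|$, let $\St(V,k)$ be the set of triangulations of $C(V,k)$ with vertices in $V$.
(For $k=0$, a triangulation is a single element of $V$.)
We identify a triangulation with the sum of its $k$-simplices, and by a \emph{face} of it we mean a subset of one of these simplices.
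Because the points are in general position, the pseudo-manifold characterisation of triangulations \cite[Chapter 4]{DRS} reads as follows.

\begin{proposition}\label{criterion}
A positive $k$-chain $T$ belongs to $\St(V,k)$ if and only if $\partial T=\partial_kV$.
\end{proposition}

The union of the $C(A,k+1)$, for $A$ in a triangulation $T\in\St(V,k)$, is the graph of a function $h_T:C(V,k)\to\RR$.
We order $\St(V,k)$ by declaring $T\le U$ if $h_T\le h_U$.
The least element is $b_k(V)$ and the greatest is $t_k(V)$.
By \cref{alternation}, $T\le U$ holds if and only if there are no simplices $A$ of $U$ and $B$ of $T$ with $A\prec_kB$.
In particular the poset depends only on $n=|V|$ and $k$; it is the poset $\St(n,k)$ of the introduction.

If $F$ is a $(k+1)$-simplex and $T+\partial F$ is positive, then $T+\partial F$ is a triangulation, called an \emph{increasing flip} of $T$.

\begin{theorem}[Williams \cite{Williams}]\label{Williams}
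For $T,U\in\St(V,k)$, we have $T\le U$ if and only if $U$ is obtained from $T$ by a finite sequence of increasing flips.
\end{theorem}

\begin{corollary}\label{positive}
For $T,U\in\St(V,k)$, we have $T\le U$ if and only if $U-T=\partial x$ for some positive chain $x$.
The simplices of any such $x$ occur with multiplicity one, have disjoint interiors in $\RR^{k+1}$, and cover the closure of the region lying strictly between the graphs of $h_T$ and $h_U$.
\end{corollary}

\begin{proof}
If $T\le U$, take for $x$ the sum of the flips provided by \cref{Williams}.
Conversely, suppose $\partial x=U-T$ with $x$ positive, and let $\xi\in\RR^{k+1}$ be generic.
For a single $(k+1)$-simplex, the signed number of its facets passing above $\xi$ is $1$ if the simplex contains $\xi$ and $0$ if not.
So the number of simplices of $x$ containing $\xi$ is the signed number of simplices of $U-T$ passing above $\xi$.
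This number cannot be negative, whence $T\le U$.
It is then $1$ between the two graphs and $0$ elsewhere.
\end{proof}

\begin{lemma}\label{pinning}
If $T\le W\le U$ in $\St(V,k)$, then every common face $H$ of $T$ and $U$ is a face of $W$.
\end{lemma}

\begin{proof}
The functions $h_T$ and $h_U$ agree on $C(H,k)$, so $C(H,k+1)$ lies in the graph of $h_W$.
Hence some simplex $B$ of $W$ is such that $C(B,k+1)$ contains a non-empty relatively open subset of $C(H,k+1)$.
The hyperplane spanned by $C(B,k+1)$ then contains the vertices of $H$, and general position gives $H\subset B$.
\end{proof}

\subsection{Facial intervals}
Let $k\ge2$, so that all of our points in $\RR^k$ are in convex position.
A \emph{$k$-cell} is a subset $c\subset V$ with $|c|\ge k+1$; it stands for the polytope $C(c,k)$.
A \emph{subdivision} of $C(V,k)$ is a set $\sigma$ of $k$-cells whose polytopes cover $C(V,k)$ and meet in common faces.
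The proper faces of cells are simplices, so triangulating the cells independently produces a triangulation of $C(V,k)$.
With \cref{criterion}, this shows that a set $\sigma$ of $k$-cells is a subdivision if and only if
\[
\sum_{c\in\sigma}\partial_kc=\partial_kV.
\]
(For the ``if'' direction, note that two cells then meet in a convex union of common proper faces, which must be a single face.)

We say that $\sigma'$ \emph{refines} $\sigma$, and write $\sigma'\le\sigma$, if each cell of $\sigma'$ is a subset of a cell of $\sigma$.
In this case the cells of $\sigma'$ contained in a given $c\in\sigma$ subdivide $C(c,k)$, so their boundaries add up to $\partial_kc$.

\begin{definition}
For a subdivision $\sigma$ of $C(V,k)$, put
\[
\sigma^-=\sum_{c\in\sigma}b_k(c),\qquad \sigma^+=\sum_{c\in\sigma}t_k(c),\qquad r(\sigma)=\sum_{c\in\sigma}\bigl(|c|-k-1\bigr).
\]
An interval of $\St(V,k)$ is \emph{facial} if it has the form $[\sigma^-,\sigma^+]$.
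We use the same word for the corresponding open interval.
\end{definition}

Over a cell $c$, the graphs of $h_{\sigma^-}$ and $h_{\sigma^+}$ are the lower and upper hulls of $C(c,k+1)$.
Thus these functions differ on the interior of each cell that is not a simplex, and agree everywhere else.

\begin{lemma}\label{facial}
Let $\sigma$ and $\sigma'$ be subdivisions of $C(V,k)$.
\begin{itemize}
\item[(i)] The interval $[\sigma^-,\sigma^+]$ consists of the triangulations refining $\sigma$, and is isomorphic to $\prod_{c\in\sigma}\St(c,k)$.
\item[(ii)] We have $\sigma'\le\sigma$ if and only if $[\sigma'^-,\sigma'^+]\subset[\sigma^-,\sigma^+]$.
\end{itemize}
\end{lemma}

\begin{proof}
A triangulation refining $\sigma$ lies in the interval, as one sees cell by cell.
Conversely, by \cref{pinning}, any $W$ in the interval has all facets of all cells of $\sigma$ among its faces.
So each simplex of $W$ lies in one cell.
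This proves (i), and also the ``only if'' half of (ii).

Suppose that the inclusion in (ii) holds, and let $H$ be a facet of a cell of $\sigma$.
Then $H$ is a face of both $\sigma'^-$ and $\sigma'^+$, whose height functions therefore agree on $C(H,k)$.
So $C(H,k)$ avoids the interiors of those cells of $\sigma'$ that are not simplices.
It avoids the interiors of the others because they are simplices of $\sigma'^-$.
Hence each cell of $\sigma'$ lies in a cell of $\sigma$.
\end{proof}

\subsection{Topology of posets}
Topological statements about a finite poset refer to its order complex, and the empty poset counts as the sphere $S^{-1}$.
We write $\Ch(P)$ for the poset of non-empty totally ordered subsets of $P$ and $\Int(P)$ for the poset of non-empty closed intervals, both ordered by inclusion.
If $P$ has a least and a greatest element, $\overline P$ is obtained by deleting them.
We need the following facts \cite{Quillen,Walker,Bjorner}.

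\begin{itemize}
\item[(P1)] If $f:P\to P$ is order-preserving and $x\le f(x)\ge x_0$ for all $x$ and some fixed $x_0$, then $P$ is contractible.
\item[(P2)] Let $Z\subset P\times Q$ be downward closed. If $\{q:(p,q)\in Z\}$ is contractible for each $p\in P$, and $\{p:(p,q)\in Z\}$ is contractible for each $q\in Q$, then $P\simeq Q$.
\item[(P3)] Both $\Ch(P)$ and $\Int(P)$ are homeomorphic to $P$.
\item[(P4)] If $\{y:y<x\}$ is contractible, then deleting $x$ from $P$ does not change the homotopy type.
\item[(P5)] If $P$ and $Q$ are bounded and have at least two elements each, then $\overline{P\times Q}$ is homeomorphic to the suspension of the join of $\overline P$ and $\overline Q$.
\end{itemize}

\begin{theorem}[Edelman--Rambau--Reiner \cite{ERR}]\label{sphere}
For $k\ge2$ and $|V|\ge k+2$, the poset $\overline{\St(V,k)}$ is homotopy equivalent to $S^{|V|-k-3}$.
\end{theorem}

\section{Silhouettes and cuts}\label{visual}

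We begin with a small instance of the argument of \cref{section main}, and then set up the vocabulary for the general case.

\subsection{An example in the Tamari lattice}
Let $V=\{1,\dots,6\}$, and consider the triangulations
\[
T=123+134+145+156,\qquad U=126+235+256+345
\]
of the hexagon.
The region between their graphs is the union of the polytope $C(12345,3)$ and the tetrahedron $1256$.
It has three subdivisions:
\[
\omega_1=\{1234,1245,2345,1256\},\quad
\omega_2=\{1345,1235,1256\},\quad
\omega_3=\{12345,1256\}.
\]
The first two refine the third.
The open interval $(T,U)$ has five elements,
\begin{gather*}
W_1=T+\partial(1234),\qquad W_2=W_1+\partial(1245),\qquad W_3=W_2+\partial(1256),\\
W_4=T+\partial(1345),\qquad W_5=W_2+\partial(2345)=W_4+\partial(1235).
\end{gather*}
Say that $W_i$ cuts a subdivision if every cell lies on one side of its graph.
The elements cutting $\omega_1$, $\omega_2$ and $\omega_3$ form the subposets
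\[
\{W_1,W_2,W_3,W_5\},\qquad\{W_4,W_5\},\qquad\{W_5\}
\]
respectively, each of which is contractible.
The interval is the union of the first two along the third.
So it is assembled from contractible pieces according to the poset $\omega_1<\omega_3>\omega_2$, and it is contractible.

If we omit the vertex $6$ and the tetrahedron $1256$, the subdivision $\{12345\}$ can no longer be cut.
The argument then fails, as it should: we are looking at the whole pentagon $\St(5,2)$, a facial interval with disconnected proper part.

\subsection{Silhouettes}
\begin{definition}
Let $1\le k<|V|$.
A \emph{silhouette of dimension $k$} is a pair $T\le U$ in $\St(V,k-1)$.
A \emph{filling} of it is a positive $k$-chain $x$ with $\partial x=U-T$.
We write $\Fill(T,U)$ for the set of fillings, and put $x\le y$ if $y-x$ is the boundary of a positive chain.
\end{definition}

By \cref{positive}, fillings exist, and each of them tiles the region between the graphs of $h_T$ and $h_U$.
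Choose
\[
p\in\Fill\bigl(b_{k-1}(V),T\bigr),\qquad q\in\Fill\bigl(U,t_{k-1}(V)\bigr).
\]
We call $(p,q)$ a \emph{frame} for the silhouette.

\begin{lemma}\label{frame}
The map $x\mapsto p+x+q$ is an isomorphism from $\Fill(T,U)$ onto a convex subposet of $\St(V,k)$.
Every simplex of $T$ or of $U$ is a face of $p+x+q$.
\end{lemma}

\begin{proof}
By \cref{criterion}, the image consists of the triangulations containing all simplices of $p+q$.
The orders correspond by \cref{positive}, and the image is convex by \cref{pinning}.
Finally, $T=b_{k-1}(V)+\partial p$ and $U=b_{k-1}(V)+\partial(p+x)$.
So each of their simplices is a facet either of $C(V,k)$ or of a simplex of $p+x$.
\end{proof}

\begin{definition}
For $k\ge2$, a \emph{subdivision} of the silhouette $T\le U$ is a set $\omega$ of $k$-cells such that $\sum_{c\in\omega}\partial_kc=U-T$.
These form a poset $\Sub(T,U)$ under refinement.
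\end{definition}

Triangulating the cells of $\omega$ gives a filling, so these cells also tile the region between the graphs.
Adding the simplices of a frame identifies $\Sub(T,U)$ with the poset of those subdivisions of $C(V,k)$ that have all simplices of $p+q$ among their cells.

\subsection{Cuts}
Fix a silhouette $T<U$ of dimension $k\ge2$ and a subdivision $\omega\in\Sub(T,U)$.

\begin{definition}
A \emph{cut} of $\omega$ is a triangulation in $\St(V,k-1)$ of the form
\[
W_I=T+\sum_{c\in I}\partial_kc
\]
for some $I\subset\omega$.
It is \emph{proper} if it differs from $T$ and $U$.
\end{definition}

A cut of $\omega$ is also a cut of every refinement of $\omega$.
For $c,c'\in\omega$, write $c\to c'$ if some upper facet of $c$ is a lower facet of $c'$.
The next lemma is the stackability of \cite{Rambau,RS}; a short proof is given in \cref{appendix}.

\begin{lemma}\label{acyclic}
The relation $\to$ has no cycles, and so generates a partial order on $\omega$.
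\end{lemma}

\begin{lemma}\label{ideals}
The map $I\mapsto W_I$ is an isomorphism from the poset of downward closed subsets of $\omega$ to the poset of cuts of $\omega$.
\end{lemma}

\begin{proof}
We have $\partial W_I=\partial T$, so $W_I$ is a triangulation if and only if it is positive.
Since the cells have disjoint interiors, a $(k-1)$-simplex $H$ is a lower facet of at most one cell and an upper facet of at most one cell.
Its coefficient in $W_I$ can only be negative if it is a lower facet of some $c'\in I$, so suppose that it is.

If $H$ is not an upper facet of any cell, then it occurs in $T$, because $W_\omega=U$ is positive.
Its coefficient in $W_I$ is then $0$.
If $H$ is an upper facet of a cell $c$, then it does not occur in $T$, because $c$ lies above the graph of $h_T$.
Its coefficient is then negative exactly when $c\notin I$.
Hence $W_I$ is positive if and only if $I$ is downward closed.

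In that case $I$ is a subdivision of $T\le W_I$ and $\omega\setminus I$ is a subdivision of $W_I\le U$.
So $I$ is the set of cells below the graph of $h_{W_I}$.
It follows that $W_I\le W_J$ implies $I\subset J$, and the converse holds by \cref{positive}.
\end{proof}

\begin{proposition}\label{cuts contractible}
Suppose that $k\ge3$ and that $[T,U]$ is not facial.
Then the proper cuts of $\omega$ form a contractible poset.
\end{proposition}

\begin{proof}
Assume first that no two cells of $\omega$ are related by $\to$.
Then every lower facet of a cell occurs in $T$, and so $T-\sum_{c\in\omega}b_{k-1}(c)$ is positive.
Let $\sigma$ consist of the simplices of this chain together with the members of $\omega$, now regarded as $(k-1)$-cells.
The boundaries of these cells add up to $\partial T$, so $\sigma$ is a subdivision of $C(V,k-1)$.
It satisfies $\sigma^-=T$ and $\sigma^+=U$, contrary to our hypothesis.

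By \cref{acyclic}, we can therefore find cells $c_0<c_1$ with $c_0$ minimal.
For a downward closed $I$ with $\varnothing\ne I\ne\omega$, the best approximation to $I$ that contains $c_0$ is $f(I)=I\cup\{c_0\}$.
This set is downward closed.
It is not all of $\omega$, for otherwise $c_1\in I$, hence $c_0\in I$, hence $I=\omega$.
Since $I\subset f(I)\supset\{c_0\}$, the result follows from (P1) and \cref{ideals}.
\end{proof}

\begin{proposition}\label{pieces}
Let $T=W_0<W_1<\dots<W_m=U$ in $\St(V,k-1)$.
The subposet of $\Sub(T,U)$ consisting of the subdivisions that have every $W_i$ as a cut is isomorphic to $\prod_{i=1}^m\Sub(W_{i-1},W_i)$.
\end{proposition}

\begin{proof}
Given such a subdivision, \cref{ideals} provides nested subsets $I_i$ with $W_i=W_{I_i}$, and $I_i\setminus I_{i-1}$ belongs to $\Sub(W_{i-1},W_i)$.
Conversely, subdivisions of the $m$ pieces tile regions with disjoint interiors, and their union is a subdivision of $T\le U$ with the required cuts.
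These constructions are mutually inverse and respect refinement.
\end{proof}

\section{Silhouettes have extreme fillings}\label{section extremes}

Our goal here is the following result, in which $V$ is arbitrary.

\begin{theorem}\label{extremes}
For every silhouette $T\le U$, the poset $\Fill(T,U)$ has a least element and a greatest element.
\end{theorem}

\begin{proof}
We use induction on the dimension $k$.
For $k=1$ the fillings are the increasing paths from the vertex $T$ to the vertex $U$.
The longest path is least and the shortest is greatest.
Let $k\ge2$.
Least elements exist by \cref{least} and the inductive hypothesis.
Greatest elements then exist by \cref{even} if $k$ is even, and by \cref{odd} if $k$ is odd.
\end{proof}

\subsection{Least fillings}
\begin{lemma}\label{least}
Let $k\ge2$.
If all silhouettes of dimension $k-1$ have greatest fillings, then all silhouettes of dimension $k$ have least fillings.
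\end{lemma}

\begin{proof}
We argue by induction on $|V|$.
If $|V|=k+1$, there is only one $k$-simplex and the filling is unique.
Otherwise let $\top=\max V$ and $V'=V\setminus\{\top\}$.
Every chain $a$ on $V$ can be written uniquely as $a_0+a_1*\top$, where $a_0$ and $a_1$ are chains on $V'$.
The definition of even and odd simplices gives
\[
b_{k-2}(V)=b_{k-2}(V')+t_{k-3}(V')*\top,\qquad t_{k-2}(V)=b_{k-3}(V')*\top.
\]
Together with \eqref{cone} and \cref{criterion}, this shows that for $T\in\St(V,k-1)$ we have
\[
T_1\in\St(V',k-2),\qquad\partial T_0=T_1-b_{k-2}(V').
\]
The same holds for $U$.
Moreover, a positive $k$-chain $x$ is a filling of $T\le U$ if and only if
\[
\partial x_1=T_1-U_1,\qquad\partial x_0=U_0-T_0+x_1.
\]
In particular $U_1\le T_1$ is a silhouette of dimension $k-1$ on $V'$.
Let $g$ be its greatest filling, choose $r\in\Fill\bigl(T_1,t_{k-2}(V')\bigr)$, and put
\[
T'=T_0+r,\qquad U'=U_0+g+r.
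\]
By \cref{criterion}, both chains belong to $\St(V',k-1)$.

Now take any $x\in\Fill(T,U)$.
There is a positive chain $y$ on $V'$ with $\partial y=g-x_1$, and
\[
x-\partial(y*\top)=(x_0+y)+g*\top.
\]
The chain $x_0+y$ is positive with boundary $U'-T'$.
So $T'\le U'$ is a silhouette on $V'$, and by induction it has a least filling $w$.
The chain $w+g*\top$ is a filling of $T\le U$ which does not depend on $x$, and
\[
w+g*\top\le(x_0+y)+g*\top\le x.\qedhere
\]
\end{proof}

\subsection{Greatest fillings in even dimension}
\begin{lemma}\label{even}
Let $k$ be even.
If all silhouettes of dimension $k$ have least fillings, then they all have greatest fillings.
\end{lemma}

\begin{proof}
The reflection $\rho(v)=-v$ takes triangulations on $V$ to triangulations on $-V$.
On $j$-chains it satisfies $\partial\rho=(-1)^j\rho\,\partial$.
Taking $j=k$, we see that $\rho$ is a bijection from $\Fill(T,U)$ to $\Fill(\rho T,\rho U)$.
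Taking $j=k+1$, we see that this bijection reverses the order.
\end{proof}

\subsection{Greatest fillings in odd dimension}
In odd dimension the reflection preserves the order, and a different argument is required.

\begin{lemma}\label{odd}
Let $k\ge3$ be odd.
If a silhouette of dimension $k$ has a least filling, then it has a greatest filling.
\end{lemma}

\begin{proof}
By \cref{frame,Williams}, the order on the finite set of fillings is generated by increasing flips between fillings.
We use Newman's argument to show that each filling $m$ lies below a unique maximal filling.
Suppose that this is known for all fillings strictly above $m$, and that $m$ is not maximal.
Each maximal filling above $m$ lies above an increasing flip of $m$.
Any two such flips have a common upper bound by \cref{confluence} below, so they lie below the same maximal filling.
This gives the assertion for $m$.
Applying it to the least filling proves the lemma.
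\end{proof}

\begin{lemma}\label{confluence}
Let $P\le Q$ be a silhouette of odd dimension $k\ge3$.
Let $F$ and $F'$ be distinct $(k+1)$-simplices, and suppose that
\[
m,\qquad x=m+\partial F,\qquad x'=m+\partial F'
\]
all belong to $\Fill(P,Q)$.
Then $x$ and $x'$ have a common upper bound in $\Fill(P,Q)$.
\end{lemma}

The idea is to store $x$ and $x'$ in two triangulations of dimension $k+1$ on a larger vertex set.
We show that these triangulations are comparable, and then read off an upper bound from any filling between them.

\begin{proof}
If $F$ and $F'$ have no lower facet in common, then $m+\partial F+\partial F'$ is positive and is an upper bound.
So assume that they share a facet, whence $|F\cup F'|=k+3$.
A sequence witnessing $F\prec_{k+1}F'$ or $F'\prec_{k+1}F$ must then use all of $F\cup F'$.
If both relations held, every element of $F\cup F'$ would lie in both $F$ and $F'$.
So, exchanging the two simplices if necessary, we may assume
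\begin{equation}\label{choice}
F'\not\prec_{k+1}F.
\end{equation}

Abbreviate $b_j=b_j(V)$ and $t_j=t_j(V)$.
Choose a frame $(p,q)$ for $P\le Q$, and consider the triangulations
\[
M=p+m+q,\qquad N=p+x+q,\qquad N'=p+x'+q
\]
in $\St(V,k)$.
Choose $s\in\Fill(b_k,M)$.
Then $s+F\in\Fill(b_k,N)$ and $s+F'\in\Fill(b_k,N')$.
Let $V^+=\{\bot\}\cup V\cup\{\top\}$, where $\bot<\min V$ and $\top>\max V$, and define positive $(k+1)$-chains on $V^+$ by
\begin{align*}
\mathcal T&=(s+F)+\bot*(p+x)+q*\top+\bot*Q*\top,\\
\mathcal U&=(s+F')+\bot*p+(x'+q)*\top+\bot*P*\top.
\end{align*}
As $k$ is odd, \eqref{cone} gives the boundaries of the four terms of $\mathcal T$ as
\begin{gather*}
p+x+q-b_k,\qquad -(p+x)+\bot*(Q-b_{k-1}),\\
-q-(t_{k-1}-Q)*\top,\qquad -\bot*Q-Q*\top-\bot*(t_{k-2}-b_{k-2})*\top.
\end{gather*}
Their sum is
\[
\bot*b_{k-2}*\top-\bigl(b_k+\bot*b_{k-1}+t_{k-1}*\top+\bot*t_{k-2}*\top\bigr).
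\]
The first term lists the odd $k$-simplices of $V^+$ and the bracket lists the even ones, so this is $\partial_{k+1}V^+$.
Repeating the computation with $p$, $x'+q$ and $P$ in place of $p+x$, $q$ and $Q$ gives the same value for $\partial\mathcal U$.
Hence $\mathcal T,\mathcal U\in\St(V^+,k+1)$ by \cref{criterion}.

\begin{claim*}
We have $\mathcal T\le\mathcal U$.
\end{claim*}

\begin{proof}[Proof of the claim]
Otherwise there are simplices $A$ of $\mathcal U$ and $B$ of $\mathcal T$ and a sequence $z_1<\dots<z_{k+3}$ witnessing $A\prec_{k+1}B$.
Since $k+3$ is even, $z_1\in A$ and $z_{k+3}\in B$.
Put $A_0=A\cap V$ and $B_0=B\cap V$.

By \cref{frame}, the simplices of $P$ and $Q$ are faces of both $N$ and $N'$.
So $B_0$ is a simplex of $s+F$ or a face of $N$.
In either case $C(B_0,k+1)$ lies weakly below the graph of $h_N$.
Likewise $A_0$ is a simplex of $s+F'$ or a face of $N'$, and $C(A_0,k+1)$ lies weakly below the graph of $h_{N'}$.
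Note also that $A_0$ is a simplex of $p$ or of $P$ if $\bot\in A$, and that $B_0$ is a simplex of $q$ or of $Q$ if $\top\in B$.
There are four cases, and in each we use \cref{alternation}.

\begin{itemize}
\item Suppose $z_1=\bot$ and $z_{k+3}\ne\top$.
Deleting $z_1$ shows $A_0\prec_kB_0$.
This is impossible, since $A_0$ is a face of $N$ and $B_0$ lies weakly below the graph of $h_N$.

\item Suppose $z_1\ne\bot$ and $z_{k+3}=\top$.
Deleting $z_{k+3}$ shows $B_0\prec_kA_0$.
This is impossible, since $B_0$ is a face of $N'$ and $A_0$ lies weakly below the graph of $h_{N'}$.

\item Suppose $z_1=\bot$ and $z_{k+3}=\top$.
Deleting both shows $B_0\prec_{k-1}A_0$.
But $C(A_0,k)$ lies weakly below the graph of $h_P$, while $C(B_0,k)$ lies weakly above that of $h_Q$, and $P\le Q$.

\item Suppose that all $z_i$ lie in $V$, so that $A_0\prec_{k+1}B_0$.
Let $K$ be the set of all subsets of the simplices of $s$ and of $M$.
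Then $B_0\in K$ or $B_0\subset F$, and similarly $A_0\in K$ or $A_0\subset F'$.
By \cref{frame}, the chain $s+F$ extends to a triangulation in $\St(V,k+1)$.
This triangulation has $F$ and all members of $K$ as faces, because it contains the filling $s$ of $b_k\le M$.
Two faces of one such triangulation are never related by $\prec_{k+1}$, so $A_0\notin K$.
Using $s+F'$ instead, we get $B_0\notin K$.
Thus $A_0\subset F'$ and $B_0\subset F$, which contradicts \eqref{choice}.\qedhere
\end{itemize}
\end{proof}

By the claim and \cref{positive}, there is a positive $(k+2)$-chain $X$ on $V^+$ with
\[
\partial X=\mathcal U-\mathcal T=(F'-F)-\bot*x+x'*\top+\bot*(P-Q)*\top.
\]
Write $X=X_0+\bot*y+y'*\top+\bot*w*\top$, where $X_0,y,y',w$ are positive chains on $V$.
By \eqref{cone},
\[
\partial X=(\partial X_0+y-y')+\bot*(\partial y-w)+(w-\partial y')*\top-\bot*(\partial w)*\top.
\]
Comparing the last three terms in the two expressions yields
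\[
w-x=\partial y,\qquad w-x'=\partial y',\qquad\partial w=Q-P.
\]
So $w$ is a filling of $P\le Q$ lying above both $x$ and $x'$.
\end{proof}

\section{Non-facial intervals are contractible}\label{section main}

We can now prove the conjecture of Edelman, Rambau and Reiner.
We leave out $d=1$, where the poset is a Boolean lattice.

\begin{theorem}\label{main}
Let $d\ge2$, and let $T<U$ in $\St(V,d)$.
If $[T,U]=[\sigma^-,\sigma^+]$ for a subdivision $\sigma$ of $C(V,d)$, then the open interval $(T,U)$ is homotopy equivalent to $S^{r(\sigma)-2}$.
If there is no such subdivision, then $(T,U)$ is contractible.
\end{theorem}

\begin{proof}
The facial case follows from \cref{facial}(i), \cref{sphere} and (P5).
For the other case, fix $V$ and consider the following statements for $2\le k<|V|$.
\begin{itemize}
\item[(I$_k$)] Every non-facial open interval in $\St(V,k)$ is contractible.
\item[(S$_k$)] For every silhouette $T<U$ of dimension $k$, the poset $\Sub(T,U)$ is contractible.
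\end{itemize}
For $k=|V|-1$, the poset $\St(V,k)$ has one element and (I$_k$) is vacuous.
By \cref{I to S,S to I} below, (I$_k$) implies (S$_k$), and (S$_k$) implies (I$_{k-1}$) if $k\ge3$.
So all of these statements hold, by descending induction on $k$.
\end{proof}

\subsection{From intervals to subdivisions}
\begin{lemma}\label{I to S}
The statement \textup{(I$_k$)} implies \textup{(S$_k$)}.
\end{lemma}

\begin{proof}
Choose a frame $(p,q)$ for $T<U$, and let $X\subset\St(V,k)$ be the convex copy of $\Fill(T,U)$ given by \cref{frame}.
It is contractible by \cref{extremes}, and so is $\Int(X)$ by (P3).

Let $\sigma$ be a subdivision of $C(V,k)$.
We claim that $[\sigma^-,\sigma^+]\subset X$ if and only if every simplex of $p+q$ is a cell of $\sigma$.
The ``if'' direction is clear.
For the converse, a simplex $A$ of $p+q$ occurs in both $\sigma^-$ and $\sigma^+$, so their height functions agree on it.
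The cell of $\sigma$ containing $A$ must then be a simplex, and hence equal to $A$.
By \cref{facial}(ii), it follows that $\Sub(T,U)$ is isomorphic to the subposet of $\Int(X)$ formed by the facial intervals.

Now delete the non-facial intervals from $\Int(X)$ one at a time, in order of decreasing cardinality.
One-element intervals are facial, so each deleted interval $[x,y]$ has $x<y$.
At the moment of its deletion all of its proper subintervals are still present.
They form the union of the two downward closed subposets
\[
\Int\bigl([x,y)\bigr)\qquad\text{and}\qquad\Int\bigl((x,y]\bigr),
\]
whose intersection is $\Int\bigl((x,y)\bigr)$.
By (P3), the first two are contractible because $[x,y)$ and $(x,y]$ are cones, and the third is contractible by (I$_k$).
Hence the union is contractible, and (P4) shows that the deletion preserves the homotopy type.
Therefore $\Sub(T,U)\simeq\Int(X)$ is contractible.
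\end{proof}

\subsection{From subdivisions to intervals one dimension lower}
\begin{lemma}\label{S to I}
For $k\ge3$, the statement \textup{(S$_k$)} implies \textup{(I$_{k-1}$)}.
\end{lemma}

\begin{proof}
Let $T<U$ in $\St(V,k-1)$ be such that $[T,U]$ is not facial, and let $L$ be the open interval $(T,U)$.
Define
\[
Z=\bigl\{(\gamma,\omega)\in\Ch(L)\times\Sub(T,U):\text{each member of $\gamma$ is a cut of $\omega$}\bigr\}.
\]
Cuts are inherited by refinements, so $Z$ is downward closed.

For fixed $\omega$, the fibre of $Z$ is $\Ch$ of the poset of proper cuts of $\omega$.
It is contractible by \cref{cuts contractible} and (P3).
For fixed $\gamma$, \cref{pieces} identifies the fibre with a product of posets $\Sub(W,W')$ with $W<W'$, and this is contractible by (S$_k$).
Thus (P2) and (P3) give
\[
L\simeq\Ch(L)\simeq\Sub(T,U),
\]
and the last poset is contractible by (S$_k$).
\end{proof}

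\section{Consequences}\label{consequences}

\subsection{M\"obius functions and subdivisions}
Taking reduced Euler characteristics in \cref{main} determines the M\"obius function.

\begin{corollary}
For $d\ge2$ and $T\le U$ in $\St(n,d)$, we have $\mu(T,U)=(-1)^{r(\sigma)}$ if $[T,U]=[\sigma^-,\sigma^+]$, and $\mu(T,U)=0$ if $[T,U]$ is not facial.
\end{corollary}

The statements (S$_k$) obtained during the induction are a Baues-type theorem for regions that need not be convex.

\begin{corollary}
For $d\ge1$ and $T<U$ in $\St(n,d)$, the poset of all polytopal subdivisions of the region between $T$ and $U$ is contractible.
\end{corollary}

\begin{remark}
The analogous conjecture on intervals in the higher Bruhat orders \cite{Reiner} was proved for the second higher Bruhat orders by McConville \cite{McConville}.
Our argument does not settle it in general.
The proof of \cref{confluence} depends on \cref{Williams}, and the counterpart of that theorem for higher Bruhat orders is false \cite{Ziegler}.
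\end{remark}

\subsection{Orientals}
Let $V=\{0,\dots,n\}$.
In Steiner's description \cite{Steiner}, an $i$-cell of the oriental $\Or_n$ is a table
\[
x=(x_0^-,x_0^+,\dots,x_{i-1}^-,x_{i-1}^+,x_i)
\]
of positive chains on $V$, of the degrees indicated.
Its entries of degree $0$ are single vertices, and each entry of degree $j+1$ has boundary $x_j^+-x_j^-$.
For parallel $i$-cells $x,y$ with $i<n$, the cells from $x$ to $y$ form an $(n-i-1)$-category $\Hom(x,y)$.

Following \cite{AM}, an object $z$ of an $m$-category with $m\ge1$ is \emph{quasi-initial} if $\Hom(z,z')$ has a quasi-initial object for every object $z'$.
To start the recursion, an element of a set is quasi-initial if it is the only element.
\emph{Quasi-final} objects are defined dually.

\begin{theorem}\label{orientals}
Let $0\le i<n$, and let $x,y$ be parallel $i$-cells of $\Or_n$.
Then $\Hom(x,y)$ is empty, or it has both a quasi-initial and a quasi-final object.
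\end{theorem}

\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[($*$)] If $\Hom(x,y)$ is non-empty, then it has an object with a morphism to every object, and an object with a morphism from every object.
\end{itemize}
The usual simplicial boundary differs from our $\partial$ by the sign $(-1)^{k+1}$ in degree $k$.
Changing from one to the other reverses the cells of even dimension, and this does not affect the validity of ($*$) for all $x,y$.
So we may use $\partial$.

There is a positive $i$-chain $c$ such that $x_i+c$ and $y_i+c$ belong to $\St(V,i)$.
Indeed, for $i=0$ we take $c=0$.
For $i>0$, the same assertion for the source and target of $x$ gives $T,U\in\St(V,i-1)$ with $U-T=\partial x_i=\partial y_i$.
We then take $c=p+q$, where $(p,q)$ is a frame for $T\le U$.

The objects of $\Hom(x,y)$ are the positive $(i+1)$-chains with boundary $y_i-x_i$.
If there are any, they are exactly the elements of $\Fill(x_i+c,y_i+c)$, and a morphism $z\to z'$ exists if and only if $z\le z'$.
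So ($*$) follows from \cref{extremes}.

The theorem now follows by descending induction on $i$.
For $i=n-1$, the set $\Hom(x,y)$ has at most one element, since there is only one $n$-simplex.
For smaller $i$, let $z$ be the first object provided by ($*$).
Each $\Hom(z,z')$ is non-empty, and so has a quasi-initial object by induction.
Hence $z$ is quasi-initial.
Dually, the second object provided by ($*$) is quasi-final.
\end{proof}

\appendix
\section{Two lemmas on the moment curve}\label{appendix}

\begin{proof}[Proof of \cref{alternation}]
The affine dependencies among our points in $\RR^j$ are the functions $\lambda:V\to\RR$ such that $\sum_v\lambda(v)f(v)=0$ for all polynomials $f$ of degree at most $j$.
Put $e(\lambda)=\sum_v\lambda(v)v^{j+1}$.
The non-zero dependencies of minimal support are the non-zero multiples of the divided differences
\[
\lambda(z_i)=\prod_{l\ne i}(z_i-z_l)^{-1},\qquad z_1<\dots<z_{j+2}.
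\]
A divided difference alternates in sign, is positive at $z_{j+2}$, and has $e(\lambda)=1$.

If the $z_i$ witness $A\prec_jB$, then the normalised positive and negative parts of their divided difference are barycentric coordinates of the two required points.
Conversely, given two such points, subtracting their barycentric coordinates gives a dependency $\lambda$ with $e(\lambda)>0$.
It is positive only on $B$ and negative only on $A$.
Every dependency is a sum of minimal ones whose signs conform to its own.
One of these summands has $e>0$, and its support witnesses $A\prec_jB$.
\end{proof}

\begin{proof}[Proof of \cref{acyclic}]
Order the $(k-1)$-simplices $\{v_1<\dots<v_k\}$ by comparing the sequences
\[
(v_k,\,-v_{k-1},\,v_{k-2},\,\dots)
\]
lexicographically.
We show that every lower facet $H=\{v_1<\dots<v_k\}$ of a $k$-cell $c$ precedes every upper facet $H'=\{v'_1<\dots<v'_k\}$ of $c$.
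Let $j$ be the largest index with $v_j\ne v'_j$.
The larger of these two elements lies in $c$, is missing from the other facet, and is smaller than exactly $k-j$ elements of that facet.
As $H$ is even and $H'$ is odd in $c$, the larger element is $v'_j$ if $k-j$ is even, and $v_j$ if $k-j$ is odd.
In both cases $H$ precedes $H'$.

Consequently, if $c\to c'$, then the last lower facet of $c$ strictly precedes the last lower facet of $c'$.
This rules out cycles.
\end{proof}

\end{document}
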